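\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\def\dT{d_{\mathrm T}}
\def\eps{\varepsilon}
\def\fM{\mathfrak{M}}
\def\fG{\mathfrak{G}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cV{\mathcal{V}}
\def\one{\mathbf{1}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Operator means are not generated}
\medskip
\centerline{\LARGE by means of fewer variables}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The standard multivariate operator means, including those produced by the fixed point method,
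are limits of superpositions of two-variable means. We prove that no bounded number of
variables generates all operator means. For every $n\ge3$ an explicit rational $n$-variable
operator mean is not a limit of superpositions of means of fewer variables, even on scalars.
For every $k$ there is also a geometric mean with all ten Ando--Li--Mathias properties that
is not a limit of superpositions of such geometric means of at most $k$ variables.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
Primary 47A64; Secondary 15B48, 26B40, 94C05

\bigskip\noindent
{\it Key words and phrases:}
Operator mean, superposition, fixed point method, geometric mean, Ando--Li--Mathias
properties, series-parallel network, martingale
\end{abstract}

\section{Introduction}

Kubo and Ando \cite{KA} classified the operator means of two variables: they correspond to
the normalized positive operator monotone functions. For three or more variables the theory
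has grown mainly through constructions. Ando, Li and Mathias \cite{ALM} listed ten properties
expected of a geometric mean and realized them by a symmetrization leading from $n$ to $n+1$
variables; see \cite{BMP,HW} for variants. The Karcher mean \cite{Mo,BH,LL} is a limit of
iterated two-variable geometric means \cite{Ho}, and the power means \cite{LP} are defined as
fixed points. Hiai \cite{Hi} turned the last idea into a general method, deforming a mean $M$
by Kubo--Ando means $\sigma_j$ through the equation
\begin{align}\label{deform}
X=M(X\sigma_1A_1,\dots,X\sigma_nA_n).
\end{align}
The method was extended to probability measures in \cite{HL}.

All these constructions start from two-variable means, substitute means into one another, and
pass to a limit. This raises the question of their scope. Does every operator mean arise in
this way? If not, is it enough to start from the means of $k$ variables, for some fixed $k$?
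The same questions arise within the class of geometric means. They are versions of Hilbert's
thirteenth problem, but parameter counting does not help here, because limits of arbitrarily
deep superpositions are allowed. Indeed, addition and multiplication generate all continuous
functions in this sense.

To our knowledge these questions have not been answered. P\'alfia \cite{Pal} represented
operator monotone free functions by Schur complements of linear pencils, which does not decide
how means can be built from each other. Poloni \cite{Po} studied which geometric means can be
composed from smaller ones without a new limit process. Duffin \cite{Du} identified the
Wheatstone bridge as the obstruction to a network being series-parallel, a statement about
graphs rather than about approximation of functions. The closest phenomena we know are
\v Sver\'ak's example in the calculus of variations \cite{Sv} and Milton's related composite
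that cannot be imitated by laminates \cite[Chapter 31]{Mi}. Our view of a superposition as a
martingale is modelled on laminates.

We answer the questions in the negative. Section 2 introduces the class $\fM^{(k)}$ generated
by the operator means of at most $k$ variables and shows that it is closed under the
deformation \eqref{deform}. The main result, Theorem \ref{T-main}, gives for every $n\ge3$ a
rational $n$-variable mean outside $\fM^{(n-1)}$, so that
$\fM^{(2)}\subsetneq\fM^{(3)}\subsetneq\cdots$. The obstruction is already present for scalar
arguments. In Section 3 we determine which electrical networks belong to $\fM^{(2)}$, and show
that the hierarchy remains strict for permutation invariant means and for means of probability
measures. Section 4 treats geometric means, using the classical matrix Szeg\H o problem
\cite{WM,HeL} as a source of examples. We exhibit a three-variable Ando--Li--Mathias mean
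outside $\fM^{(2)}$. We then prove in Theorem \ref{T-ALM} that the Ando--Li--Mathias means of
at most $k$ variables do not generate all such means, even up to a prescribed constant factor.
Section 5 records what remains open.

\section{Main theorem}

Let $\bP_d$ be the cone of $d\times d$ positive definite matrices and $\dT$ its Thompson
metric. For a tuple $A=(A_1,\dots,A_n)$, order, congruence, inversion and direct sums are
understood componentwise. An $n$-variable \emph{operator mean} is a family of maps
$M:\bP_d^n\to\bP_d$, $d\ge1$, with the following properties:
\begin{itemize}
\item[(I)] \emph{Monotonicity:} $A\le B$ implies $M(A)\le M(B)$.
\item[(II)] \emph{Congruence invariance:} $M(C^*AC)=C^*M(A)C$ for invertible $C$.
\item[(III)] \emph{Direct sums:} $M(A\oplus B)=M(A)\oplus M(B)$.
\item[(IV)] \emph{Normalization:} $M(I,\dots,I)=I$.
\end{itemize}
For $n=2$ these are the Kubo--Ando means. We write $f_M$ for the restriction of $M$ to
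$(0,\infty)^n$. The \emph{adjoint} $M^*(A):=M(A^{-1})^{-1}$ is again an operator mean.

By (I) and (II), $\dT(M(A),M(B))\le\max_i\dT(A_i,B_i)$. We also have
\begin{align}\label{transformer}
V^*M(A)V\le M(V^*AV)\qquad\mbox{for injective $V$}.
\end{align}
Indeed, by (II) we may assume that $V^*A_iV$ is the upper left corner of $A_i$. Then
$A_i\le(V^*A_iV+\eps I)\oplus cI$ for large $c$, and (I) and (III) apply. Together with (III),
\eqref{transformer} shows that $M$ is jointly concave, and that $\Phi(M(A))\le M(\Phi(A))$ for
$\Phi(X)=\sum_jV_j^*XV_j$ with $\Phi(I)>0$.

\begin{remark}\rm
A multivariate mean on an infinite-dimensional Hilbert space, in the sense of \cite{HSW},
induces such a family through $M(A\otimes I)=M(A)\otimes I$. Conversely, the means constructed
below are given by formulas that make sense for operators. Our results therefore apply in that
setting too.
\end{remark}

A \emph{superposition} in $n$ variables is specified by a finite rooted tree. Each leaf $v$
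carries a coordinate map $F_v(A)=A_i$, and repetitions are allowed. Each inner node $v$ carries
an operator mean $G_v$, called its \emph{gate}, and
\begin{align*}
F_v(A):=G_v\bigl(F_s(A):\mbox{$s$ is a child of $v$}\bigr).
\end{align*}
The superposition is the operator mean $F$ obtained at the root. For $k\ge2$ let $\fM^{(k)}$
be the class of pointwise limits of superpositions whose gates have at most $k$ variables.

For $t\in(0,\infty)^n$ we define the \emph{rescaled mean}
$M^t(A):=M(t_1A_1,\dots,t_nA_n)/f_M(t)$.

\begin{lemma}\label{L-closed}
The class $\fM^{(k)}$ is closed under superposition, pointwise limits, rescaling, and the
deformation \eqref{deform} by Kubo--Ando means $\sigma_j$ other than the left trivial mean.
\end{lemma}

\begin{proof}
The first two assertions follow from the Thompson metric inequality. The third follows from
\begin{align}\label{rescale}
G(F_1,\dots,F_k)^t=G^u(F_1^t,\dots,F_k^t),\qquad u_s:=f_{F_s}(t).
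\end{align}
For the last, iterate the right-hand side of \eqref{deform}, starting from $X=A_1$. As a
function of $A$, each iterate is in $\fM^{(k)}$ if $M$ is. Choose $\delta>0$ with
$\delta I\le A_j\le\delta^{-1}I$. The iterates lie between those started from $\delta I$ and
from $\delta^{-1}I$. These two sequences converge monotonically to a solution of
\eqref{deform}, and the solution is unique \cite[Section 4]{Hi}.
\end{proof}

Thus $\fM^{(2)}$ contains the weighted arithmetic, harmonic, power and Karcher means, the means
of \cite{ALM,BMP}, and everything obtained from them by repeated deformation.

We now define the means that will escape. Fix $n\ge3$, a probability vector $w$ with positive
entries, and \emph{distinct nonzero} reals $x_1,\dots,x_n$ with $\sum_iw_ix_i=0$. Define $R$ by
\begin{align*}
\<h,R(A)h\>:=\min_z\sum_{i=1}^nw_i\<h+x_iz,A_i(h+x_iz)\>.
\end{align*}
Properties (I)--(IV) are immediate from this formula. The mean $R$ is a shorted operator in the
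sense of \cite{AT}, given explicitly by
\begin{align}\label{R-def}
R(A)=\sum_iw_iA_i-\Bigl(\sum_iw_ix_iA_i\Bigr)\Bigl(\sum_iw_ix_i^2A_i\Bigr)^{-1}
\Bigl(\sum_iw_ix_iA_i\Bigr).
\end{align}

Our argument uses only second order expansions at $\one=(1,\dots,1)$. On commuting tuples a
mean $M$ is given by the functional calculus of $f_M$. So $f_M$ is matrix monotone in several
commuting variables, and hence real analytic by \cite{AMY,Pas}. Write
\begin{align*}
f_M(\one+h)=1+\<w_M,h\>-c_M(h)+O(|h|^3),
\end{align*}
where $c_M$ is a quadratic form. For a probability vector $\nu$, let $\Var_\nu$ and $\Cov_\nu$
denote the variance and covariance of vectors, regarded as random variables.

\begin{lemma}\label{L-jet}
\begin{itemize}
\item[(a)] $w_M$ is a probability vector and $0\le c_M\le\Var_{w_M}$.
\item[(b)] If $f_{M_m}\to f_M$ pointwise, then $w_{M_m}\to w_M$ and $c_{M_m}\to c_M$.
\end{itemize}
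\end{lemma}

\begin{proof}
(a)\enspace
The function $f_M$ is monotone, homogeneous and concave. This gives the assertion on $w_M$ and
$c_M\ge0$. Expanding $1/f_M(1/(\one+h))$ gives $\Var_{w_M}-c_M=c_{M^*}\ge0$.

(b)\enspace
For $h\in(0,1)^n$, the function $g(s):=f_M(\one-h+sh)$ is positive and operator monotone, with
$g(1)=1$, $g'(1)=\<w_M,h\>$ and $g''(1)=-2c_M(h)$. By L\"owner's theorem, the positive operator
monotone functions with $g(1)=1$ form a normal family on $\mathbb{C}\setminus(-\infty,0]$. So
their pointwise convergence implies convergence of derivatives at $1$.
\end{proof}

Consider a superposition $F$. Put $\nu_v:=w_{F_v}$ for each node $v$, and let $\lambda_s$,
indexed by the children $s$ of $v$, be the entries of $w_{G_v}$. The chain rule gives
$\nu_v=\sum_s\lambda_s\nu_s$. Descend from the root at random with transition probabilities
$\lambda_s$. Then $\nu_v$ is a martingale in the probability simplex which ends at a vertex.
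Let $p_v$ be the probability of visiting $v$.

Let $\cA:=\bR[\nu_1,\dots,\nu_n]/(\sum_i\nu_i-1)$ be the algebra of polynomial functions on the
simplex, where $\nu_1,\dots,\nu_n$ denote the coordinates. For an inner node $v$ and
$\varphi\in\cA$ set
\begin{align*}
L_v\varphi:=\sum_s\lambda_s\varphi(\nu_s)-\varphi(\nu_v),\qquad
q_v:=L_v(|\nu|^2)=\sum_s\lambda_s|\nu_s-\nu_v|^2.
\end{align*}
The functional $L_v$ annihilates affine functions, so $|L_v\varphi|\le C_\varphi q_v$ by
Taylor's formula. Write $u\succeq v$ if $u$ is $v$ or a descendant of $v$. Telescoping gives
\begin{align}\label{telescope}
\sum_{u\succeq v\ \mathrm{inner}}p_uL_u\varphi
=\sum_{u\succeq v\ \mathrm{leaf}}p_u\varphi(\nu_u)-p_v\varphi(\nu_v).
\end{align}
In particular, with sums over inner nodes,
\begin{align}\label{total-q}
\sum_{u\succeq v}p_uq_u\le p_v,\qquad\sum_vp_vq_v=1-|w_F|^2.
\end{align}

Put $\kappa_i:=w_ix_i\ne0$ and $y_{ij}:=e_i/\kappa_i-e_j/\kappa_j$, where $e_i$ is the $i$th
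unit vector. Put also $t:=\sum_ix_i\nu_i\in\cA$. Let $\cI\subset\cA$ be the ideal generated by
\begin{align*}
\Psi_{ij}(\nu):=\Cov_\nu(x,y_{ij})={\nu_i(x_i-t)\over\kappa_i}-{\nu_j(x_j-t)\over\kappa_j}.
\end{align*}

\begin{lemma}\label{L-drift}
Let $F_m$ be superpositions with $f_{F_m}\to f_R$ pointwise. Then for every $\varphi\in\cI$,
the sum $\sum_vp_v|L_v\varphi|$ over the tree of $F_m$ tends to $0$.
\end{lemma}

\begin{proof}
First let $\Psi=\Psi_{ij}$ and $y=y_{ij}$. For an inner node $v$ and $h\in\bR^n$, put
$\hat h:=(\<\nu_s,h\>)_s$ and
\begin{align*}
\gamma_v(h):=c_{G_v}(\hat h),\qquad\gamma_v'(h):=\Var_\lambda(\hat h)-\gamma_v(h).
\end{align*}
Both forms are positive semidefinite by Lemma \ref{L-jet}\,(a). The chain rule and the law of
total variance give, for $F=F_m$,
\begin{align*}
c_F=\sum_vp_v\gamma_v,\qquad c_{F^*}=\Var_{w_F}-c_F=\sum_vp_v\gamma_v'.
\end{align*}
Moreover $-L_v\Psi=\Cov_\lambda(\hat x,\hat y)=\gamma_v(x,y)+\gamma_v'(x,y)$, in terms of the
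associated bilinear forms. By the Schwarz inequality,
\begin{align*}
\eps:=\sum_vp_v|L_v\Psi|\le\sqrt{c_F(x)c_F(y)}+\sqrt{c_{F^*}(x)c_{F^*}(y)}.
\end{align*}
From \eqref{R-def} we have $w_R=w$ and $c_R(h)=(\sum_i\kappa_ih_i)^2/\sum_iw_ix_i^2$. Hence
$c_R(y)=0$ and $c_{R^*}(x)=0$, and Lemma \ref{L-jet}\,(b) shows that $\eps\to0$.

It remains to treat $g\Psi$ for a fixed $g\in\cA$. Write
$\Delta_s\varphi:=\varphi(\nu_s)-\varphi(\nu_v)$. Then
\begin{align}\label{product}
L_v(g\Psi)=g(\nu_v)L_v\Psi+\Psi(\nu_v)L_vg+\sum_s\lambda_s\,\Delta_sg\,\Delta_s\Psi.
\end{align}
We estimate the contribution of each term to $\sum_vp_v|L_v(g\Psi)|$, with constants $C$
independent of $m$. The first term contributes at most $C\eps$.

Since $\Psi$ vanishes at the vertices, \eqref{telescope} gives $\sum_vp_vL_v(\Psi^2)\le0$.
Applying \eqref{product} with $g=\Psi$, we obtain
$\sum_vp_v\sum_s\lambda_s(\Delta_s\Psi)^2\le C\eps$. By the Schwarz inequality and
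\eqref{total-q}, the third term therefore contributes at most $C\sqrt\eps$.

For the second term fix $\delta>0$. Let $\mathcal{S}$ consist of the first node with
$|\Psi(\nu_v)|>\delta$ on each branch that has one. By \eqref{telescope}, each
$v\in\mathcal{S}$ satisfies $\delta p_v\le\sum_{u\succeq v}p_u|L_u\Psi|$. The subtrees below
these nodes are disjoint, so $\sum_{v\in\mathcal{S}}p_v\le\eps/\delta$. Separating the nodes of
these subtrees from the others and using \eqref{total-q}, we get
\begin{align*}
\sum_vp_v|\Psi(\nu_v)|\,|L_vg|\le C\sum_vp_v|\Psi(\nu_v)|\,q_v\le C(\delta+\eps/\delta).
\end{align*}
Now let $m\to\infty$ and then $\delta\to0$.
\end{proof}

The next lemma is where the number of variables enters. Geometrically, $\cI$ defines a
rational normal curve of degree $n-1$, and any $n$ points of such a curve, counted with
multiplicity, are affinely independent.

\begin{lemma}\label{L-algebra}
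Let $\mathcal{J}\supset\cI$ be an ideal of $\cA$ with $\dim\cA/\mathcal{J}\le n$. Then
$\cA/\mathcal{J}$ is spanned by the images of $\nu_1,\dots,\nu_n$.
\end{lemma}

\begin{proof}
We calculate in $\mathcal{B}:=\cA/\mathcal{J}$, where
$\kappa_j\nu_i(x_i-t)=\kappa_i\nu_j(x_j-t)$ for all $i,j$. Put
$\pi_i:=\prod_{l\ne i}(x_l-t)$ and $P:=\sum_j\kappa_j\pi_j$. Multiplying the relation by
$\prod_{l\ne i,j}(x_l-t)$ gives $\nu_i\kappa_j\pi_j=\nu_j\kappa_i\pi_i$ for $j\ne i$. This is
trivially true for $j=i$ as well. Summing over $j$, we obtain
\begin{align*}
P\nu_i=\kappa_i\pi_i,\qquad1\le i\le n.
\end{align*}
The $x_i$ are distinct, so the $\pi_i$ span the polynomials in $t$ of degree less than $n$.
If $U$ denotes the span of the $\nu_i$, it follows that
$PU=\mathrm{span}\{1,t,\dots,t^{n-1}\}$. In particular $P$ is invertible. Since $\mathcal{B}$
is finite-dimensional, $P^{-1}$ is a polynomial in $P$. So every $\nu_i$ is a polynomial in
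$t$, and $t$ generates $\mathcal{B}$. As $\dim\mathcal{B}\le n$, we conclude that
$PU=\mathcal{B}$, whence $U=\mathcal{B}$.
\end{proof}

These lemmas combine to give the main result.

\begin{thm}\label{T-main}
Let $n\ge3$. The $n$-variable operator mean $R$ in \eqref{R-def} does not belong to
$\fM^{(n-1)}$. More strongly, the numerical function
\begin{align*}
f_R(a_1,\dots,a_n)={\sum_{i<j}w_iw_j(x_i-x_j)^2a_ia_j\over\sum_iw_ix_i^2a_i}
\end{align*}
is not a pointwise limit of functions $f_F$ with $F\in\fM^{(n-1)}$. Consequently
\begin{align*}
\fM^{(2)}\subsetneq\fM^{(3)}\subsetneq\fM^{(4)}\subsetneq\cdots.
\end{align*}
\end{thm}

\begin{proof}
Suppose the contrary. By equicontinuity there is a sequence of superpositions $F_m$, with gates
of at most $n-1$ variables, such that $f_{F_m}\to f_R$. Let $\varphi_1,\varphi_2,\dots$ be a
linear basis of $\cI$. By \eqref{total-q}, $\sum_vp_vq_v\to1-|w|^2>0$. So Lemma \ref{L-drift}
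shows that for each $l$, some inner node $v_l$ of some $F_m$ satisfies
\begin{align*}
\sum_{j\le l}|L_{v_l}\varphi_j|<q_{v_l}/l.
\end{align*}
The functionals $L_{v_l}/q_{v_l}$ are pointwise bounded on $\cA$. A subsequence therefore
converges to a linear functional $L$. It annihilates $\cI$ and the affine functions, and
$L(|\nu|^2)=1$.

Each $L_{v_l}$ is a linear combination of at most $n$ point evaluations, one for the node and
one for each child. Hence the bilinear form $(\varphi,\psi)\mapsto L_{v_l}(\varphi\psi)$ has
rank at most $n$. This is a condition on finite minors, so it passes to $L$. Therefore
\begin{align*}
\mathcal{J}:=\{\varphi\in\cA:L(\varphi\psi)=0\mbox{ for all }\psi\in\cA\}
\end{align*}
is an ideal of codimension at most $n$, and it contains $\cI$. By Lemma \ref{L-algebra}, every
element of $\cA$ is the sum of an affine function and an element of $\mathcal{J}$. Thus $L=0$,
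contradicting $L(|\nu|^2)=1$.
\end{proof}

\section{Properties and examples}

The case $n=3$ of Theorem \ref{T-main} contains a familiar circuit.

\begin{example}\label{E-bridge}\rm
Give two opposite arms of a Wheatstone bridge the conductance $a$, the other two arms the
conductance $b$, and the middle edge the conductance $c$. The effective conductance is
\begin{align*}
W(a,b,c)=\min_u\bigl\{2a(1-u)^2+2bu^2+c(2u-1)^2\bigr\}={2ab+ac+bc\over a+b+2c}.
\end{align*}
The substitution $u=3/5+6z/5$ shows that $W(2a,b,c)={7\over5}f_R(a,b,c)$ for
$w=(16,18,1)/35$ and $x=(-3,2,12)$. By Theorem \ref{T-main} and invariance under rescaling, $W$
is not a limit of superpositions of Kubo--Ando means. In particular, it cannot be approximated
by series-parallel networks of any size whose edge conductances are positive multiples of $a$,
$b$ and $c$.
\end{example}

\begin{prop}
Consider a two-terminal network in which every edge lies on a simple path between the
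terminals. Regard its effective conductance as a function of the edge conductances, normalized
to be $1$ at $\one$. This function is a pointwise limit of functions $f_F$ with
$F\in\fM^{(2)}$ if and only if the network is series-parallel.
\end{prop}

\begin{proof}
A series-parallel network is a superposition of weighted arithmetic and harmonic means. Any
other network reduces to the Wheatstone bridge by deleting and contracting edges \cite{Du}.
Assign $\eps a$ to the deleted edges, $a/\eps$ to the contracted edges, and $a,b,c$ to the
remaining edges as in Example \ref{E-bridge}. Up to normalization, this only rescales and
identifies variables, so it preserves $\fM^{(2)}$. The conductance tends to $W(a,b,c)$ as
$\eps\to0$, and Example \ref{E-bridge} applies.
\end{proof}

The mean $R$ is not symmetric, but the fixed point method itself can be used to remove this
defect. Let $X\,!_sA:=((1-s)X^{-1}+sA^{-1})^{-1}$ for $0<s<1$. For a compactly supported
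probability measure $\mu$ on $\bP_d$, the equation
\begin{align}\label{quantile}
X=\int X\,!_sA\,d\mu(A)
\end{align}
has a unique solution, and it defines an operator mean of probability measures \cite{HL}.

\begin{prop}\label{P-symmetric}
For every $n\ge3$ there is an operator mean of probability measures whose restriction $M$ to
the measures ${1\over n}\sum_i\delta_{A_i}$ does not belong to $\fM^{(n-1)}$. Indeed, $f_M$ is
not a pointwise limit of functions $f_F$ with $F\in\fM^{(n-1)}$. In particular, there are
permutation invariant $n$-variable operator means outside $\fM^{(n-1)}$.
\end{prop}

\begin{proof}
For $1\le j\le n$ let $O_j$ be the mean \eqref{quantile} with $1-s=(j-{1\over2})/n$. We also
write $O_j$ for its $n$-variable restriction. Put $\theta:=(T^{-1},\dots,T^{-n})$. The number
$y=T^jf_{O_j}(\theta_1a_1,\dots,\theta_na_n)$ solves
\begin{align*}
\sum_{i=1}^n{(1-s)a_i\over(1-s)a_i+sT^{i-j}y}=j-{1\over2}.
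\end{align*}
For fixed $y$, the terms with $i<j$ tend to $1$ as $T\to\infty$, and those with $i>j$ tend to
$0$. The left-hand side decreases in $y$, so the solution tends to $(1-s)a_j/s$. Hence
$f_{O_j^\theta}(a)\to a_j$.

Now put $u_j:=1/f_{O_j}(\theta)$ and $M_T(\mu):=R^u(O_1(\mu),\dots,O_n(\mu))$. This is an
operator mean of probability measures. By \eqref{rescale}, its $n$-variable restriction
satisfies $M_T^\theta=R(O_1^\theta,\dots,O_n^\theta)$, so $f_{M_T^\theta}\to f_R$. By Theorem
\ref{T-main} and invariance under rescaling, $M=M_T$ has the required property for all large
$T$.
\end{proof}

\section{Geometric means}

We call an $n$-variable operator mean $M$ an \emph{ALM mean} if it is permutation invariant,
satisfies $M^*=M$, and has the following two properties:
\begin{itemize}
\item[(V)] \emph{Joint homogeneity:}
$M(t_1A_1,\dots,t_nA_n)=(t_1\cdots t_n)^{1/n}M(A)$ for $t_i>0$.
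\item[(VI)] \emph{Determinant identity:} $\det M(A)=(\det A_1\cdots\det A_n)^{1/n}$.
\end{itemize}
Such a mean has all ten properties of \cite{ALM}. Continuity and concavity were noted in
Section 2, and consistency with scalars follows from (III) and (VI). The
arithmetic-geometric-harmonic mean inequalities follow from concavity, permutation invariance
and $M^*=M$. We write $G$ for the Karcher mean with equal weights, which is an ALM mean
\cite{BH,LL}.

Let $\fG^{(k)}$ be the class of pointwise limits of superpositions whose gates are ALM means of
at most $k$ variables. The class $\fG^{(2)}$ contains the weighted geometric means $\#_\alpha$,
by repeated bisection. Hence it contains the means of \cite{ALM,BMP} and, by \cite{Ho}, the
Karcher mean.

We need one further construction. It is the prediction error matrix of \cite{WM,HeL}, which
also appears in the complex interpolation of families of Hilbert spaces \cite{CCRSW}. Let $m$
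be normalized Lebesgue measure on the unit circle, and let $E_1,\dots,E_n$ be a partition of the
circle with $m(E_i)=1/n$. Put $W_A:=\sum_i1_{E_i}A_i$ and define the \emph{Szeg\H o mean} $S$
by
\begin{align}\label{Szego}
\<h,S(A)h\>:=\inf\biggl\{\int\<f,W_Af\>\,dm:f\in H^2(\mathbb{C}^d),\ f(0)=h\biggr\}.
\end{align}
Properties (I)--(IV) are clear. Multiplying $f$ by a scalar outer function gives (V). By
\cite{WM,HeL}, $W_A=\Theta^*\Theta$ for an outer matrix function $\Theta$ that is bounded
together with its inverse. We have $S(A)=\Theta(0)^*\Theta(0)$, and
$\log\det S(A)=\int\log\det W_A\,dm$, which is (VI). Inverting the factorization shows that
$S^*$ is given by \eqref{Szego} with $\overline{H^2}$ in place of $H^2$.

We first show that the fixed point method, started from Kubo--Ando means, misses ALM means of
three variables.

\begin{prop}\label{P-three}
Let $S$ be the Szeg\H o mean of three equal arcs. Then $M:=S\,\#\,S^*$ is an ALM mean that does
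not belong to $\fM^{(2)}$.
\end{prop}

\begin{proof}
Rotations of the circle show that $S$ and $S^*$ are invariant under cyclic permutations.
Reflections show that a transposition of the variables interchanges them. Hence $M$ is an ALM
mean.

A Kubo--Ando mean of two $2\times2$ matrices is a nonnegative linear combination of them. This
is because a secant line of a positive, increasing, concave function on $(0,\infty)$ has
nonnegative coefficients. So for $F\in\fM^{(2)}$ and $A_i\in\bP_2$, the matrix $F(A)$ lies in
the convex cone spanned by the $A_i$. Take
\begin{align*}
A_1=\begin{bmatrix}1&\eps\\\eps&1\end{bmatrix},\qquad
A_2=\begin{bmatrix}e^{2\lambda}&0\\0&1\end{bmatrix},\qquad
A_3=\begin{bmatrix}e^{-2\lambda}&0\\0&1\end{bmatrix},\qquad0<\eps<1.
\end{align*}
Then the off-diagonal entries of $F(A)$ are nonnegative.

Let $\psi$ be the conjugate function of $1_{E_2}-1_{E_3}$, and put
$g:=\exp\lambda(1_{E_2}-1_{E_3}+i\psi)$. At $\eps=0$ we have $S(A)=S^*(A)=I$. The minimizer in
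\eqref{Szego} is then $(h_1/g,h_2)$, and that for $S^*$ is $(h_1/\bar g,h_2)$. The derivative
of each minimum in $\eps$ is obtained by evaluating the perturbation at the minimizer. So the
off-diagonal entries of $M(A)$ equal $\eps\phi(\lambda)+O(\eps^2)$, where
\begin{align*}
\phi(\lambda):=\int_{E_1}\cos(\lambda\psi)\,dm.
\end{align*}
Let $z_0,z_1$ be the endpoints of $E_1$, and let $z_2$ be the third division point. For
$\zeta\in E_1$,
\begin{align*}
\pi|\psi(\zeta)|=\log{|\zeta-z_2|^2\over|\zeta-z_0|\,|\zeta-z_1|}\ge\log3.
\end{align*}
Therefore $\int_\bR\phi(\lambda)(\sin\delta\lambda/\lambda)^2\,d\lambda=0$ for small
$\delta>0$, since the Fourier transform of the second factor is supported in
$[-2\delta,2\delta]$. As $\phi(0)>0$, we must have $\phi(\lambda)<0$ for some $\lambda$. For
this $\lambda$ and small $\eps$, $M(A)$ lies outside the cone.
\end{proof}

We turn to the generation of ALM means by ALM means. Fix $k\ge2$, and put
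\begin{align*}
r:=128k,\qquad K:=3kr,\qquad N:=2K=768k^2.
\end{align*}
Fix $n\ge10N$. From now on $T$ is a large parameter, and $C,c>0$ denote constants depending
only on $k$ and $n$.

Let $\cV$ be the space of complex polynomials $\xi(z)=\sum_{j=0}^N\xi_jz^j$, with the Euclidean
norm of the coefficients. Write $X[\xi]:=\<\xi,X\xi\>$. For $1\le i\le n$ define positive
definite operators on $\cV$ by
\begin{align*}
B[\xi]&:=\|\xi\|^2+T^{3/4}|\xi_K|^2,\\
A_i[\xi]&:=B[\xi]+T|\xi(i)|^2,\\
A_i^0[\xi]&:=\|\xi\|^2+T|\xi(i)|^2.
\end{align*}
Every operator mean of $A=(A_1,\dots,A_n)$ is at least $B$. We will show that a mean in
$\fG^{(k)}$ stays within a factor $3$ of $B$ in some direction, whereas a suitable ALM mean
exceeds $B$ by a power of $T$ in every direction. The tuple $A^0$ is auxiliary.

Call a superposition of ALM gates with at most $k$ variables \emph{admissible}. By (VI), an
admissible $F$ satisfies
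\begin{align}\label{det-F}
\det F(X_1,\dots,X_n)=\prod_i(\det X_i)^{(w_F)_i}.
\end{align}

\begin{lemma}\label{L-net}
There is a set $\Xi\subset\{\xi\in\cV:\xi_K=1,\ \|\xi\|\le C\}$ with at most $CT^{1/32}$
elements that has the following property. For any admissible $F_1,\dots,F_k$ there is a
$\xi\in\Xi$ such that
\begin{align*}
F_s(A^0)[\xi]\le C_0T^{1/4},\qquad1\le s\le k,
\end{align*}
where $C_0$ depends only on $k$ and $n$.
\end{lemma}

\begin{proof}
On the four-dimensional space of polynomials $p$ of degree at most $3$, define
$\Phi(X)[p]:=\sum_{j=0}^{N-3}X[z^jp]$. Then $\Phi(A_i^0)$ is the sum of $(N-2)I$ and a rank one
operator of norm at most $CT$. By \eqref{transformer} and \eqref{det-F},
\begin{align*}
\det\Phi(F_s(A^0))\le\det F_s(\Phi(A^0))\le CT.
\end{align*}
So $\Phi(F_s(A^0))$ has a unit eigenvector $p_s$ with eigenvalue at most $CT^{1/4}$. It follows
that
\begin{align}\label{multiples}
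F_s(A^0)[p_sg]\le CT^{1/4}\|g\|^2\qquad\mbox{whenever $\deg g\le N-3$}.
\end{align}

Fix a $T^{-1/(2r)}$-net of the unit sphere of this four-dimensional space, with at most
$CT^{4/r}$ elements. For net elements $\tilde p_1,\dots,\tilde p_k$, put
$P:=\prod_s\tilde p_s^{\,r}$. Then $\deg P\le K$, and $c\le\|P\|\le C$ by compactness. Choose a
coefficient $P_a$ of largest modulus and put $\xi:=z^{K-a}P/P_a$. Let $\Xi$ be the set of these
polynomials. It has at most $CT^{4k/r}=CT^{1/32}$ elements, and each lies in $\cV$ with
$\xi_K=1$ and $\|\xi\|\le C$.

Now take $\tilde p_s$ within $T^{-1/(2r)}$ of $p_s$. The polynomial $\tilde p_s^{\,r}$ is the
sum of a multiple of $p_s$ and of $(\tilde p_s-p_s)^r$. So for each $s$ we can write
$\xi=p_sg+\eta$ with $\deg g\le N-3$, $\|g\|\le C$ and $\|\eta\|\le CT^{-1/2}$. Since
$F_s(A^0)\le CT\,I$, the assertion follows from \eqref{multiples}.
\end{proof}

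\begin{lemma}\label{L-hyperplane}
If $F$ is admissible and $\eta\in\cV$ satisfies $\eta_K=0$, then
\begin{align*}
F(A)[\eta]\le C_0T^{1/4}F(A^0)[\eta].
\end{align*}
\end{lemma}

\begin{proof}
Let a bar denote compression to the hyperplane $\{\eta_K=0\}$. For $X>0$ the Schur complement
formula reads
\begin{align}\label{Schur}
\det X/\det\overline X=\min\{X[\xi]:\xi_K=1\}.
\end{align}
The tuples $A$ and $A^0$ have the same compression $\overline A$. Put $Y:=\overline{F(A^0)}$.
By \eqref{transformer}, both $Y$ and $\overline{F(A)}$ are at most $F(\overline A)$. In
particular all eigenvalues of $Y^{-1}F(\overline A)$ are at least $1$, so
\begin{align*}
\overline{F(A)}\le F(\overline A)\le{\det F(\overline A)\over\det Y}\,Y.
\end{align*}
Since $A_i^0\ge I$, \eqref{Schur} gives $\det\overline{A_i}\le\det A_i^0$. Hence
$\det F(\overline A)\le\det F(A^0)$ by \eqref{det-F}. Finally,
$\det F(A^0)/\det Y\le C_0T^{1/4}$ by \eqref{Schur} and Lemma \ref{L-net}.
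\end{proof}

\begin{lemma}\label{L-upper}
If $T$ is sufficiently large, then for every $F\in\fG^{(k)}$ the operator $F(A)-3B$ is not
positive definite.
\end{lemma}

\begin{proof}
The conclusion is preserved under limits, so we may assume that $F$ is admissible. For each
node $v$ put $X_v:=F_v(A)$ and $X_v^0:=F_v(A^0)$. Descend from the root, choosing each child
with equal probability. An ALM gate is the ordinary geometric mean on scalars. So by
\eqref{transformer}, both $\log X_v[\xi]$ and $\log X_v^0[\xi]$ are submartingales along this
random path, for every fixed $\xi\ne0$.

We assign to each node a polynomial $\xi_v\in\Xi$ with $X_v^0[\xi_v]\le T^{3/8}$, working down
from the root $o$. By Lemma \ref{L-net} we can choose $\xi_o$ with
$X_o^0[\xi_o]\le C_0T^{1/4}$. If $X_s^0[\xi_v]\le T^{3/8}$ for all children $s$ of $v$, they
all inherit $\xi_v$. Otherwise we call $v$ a \emph{switch}. In that case we give all its
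children one polynomial $\xi'\in\Xi$ satisfying $X_s^0[\xi']\le C_0T^{1/4}$ for every child
$s$, again using Lemma \ref{L-net}.

At a switch, the submartingale inequality gives $X_v^0[\xi']\le C_0T^{1/4}$, and hence
$X_v^0[\xi_v-\xi']\le4T^{3/8}$. The $K$th coefficient of $\xi_v-\xi'$ is zero, so Lemma
\ref{L-hyperplane} gives $X_v[\xi_v-\xi']\le CT^{5/8}$. On the other hand,
$X_v[\xi']\ge B[\xi']\ge T^{3/4}$. By the triangle inequality,
\begin{align*}
\log X_v[\xi_v]\le\log X_v[\xi']+CT^{-1/16}.
\end{align*}
At a leaf we have $X_v[\xi_v]=X_v^0[\xi_v]+T^{3/4}\le2T^{3/4}$. Let $Z$ be the number of
switches on the random path. Applying the submartingale inequality at each node, we obtain
\begin{align}\label{root-bound}
\log F(A)[\xi_o]\le\log(2T^{3/4})+CT^{-1/16}\,\mathbb{E}Z.
\end{align}

It remains to bound $\mathbb{E}Z$. Suppose the path is at a switch $v$, and put $\xi=\xi_v$.
With probability at least $1/k$ it moves next to a child $s$ with $X_s^0[\xi]>T^{3/8}$. When
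$\xi$ was last newly assigned on the path, at the root or just after the previous switch, the
corresponding value was at most $C_0T^{1/4}$. So this move completes an upcrossing of the
interval $[\log(C_0T^{1/4}),\log T^{3/8}]$ by the submartingale $\log X_v^0[\xi]$. Different
switches yield different upcrossings.

For each $\xi\in\Xi$ this submartingale is bounded above by $\log(CT)$. Doob's upcrossing
inequality bounds the expected number of its upcrossings by
\begin{align*}
{\log(CT)\over\log(T^{1/8}/C_0)}\le C.
\end{align*}
Summing over $\Xi$ gives $\mathbb{E}Z\le CT^{1/32}$. The last term in \eqref{root-bound}
therefore tends to $0$ as $T\to\infty$, uniformly in $F$. For large $T$ we conclude that
$F(A)[\xi_o]\le3T^{3/4}\le3B[\xi_o]$.
\end{proof}

The next lemma provides the means from which the counterexample is assembled.

\begin{lemma}\label{L-lower}
Let $y\in\{-1,\dots,-N-1\}$. If $T$ is sufficiently large, there is an $n$-variable Szeg\H o
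mean $S$ such that
\begin{align*}
S(A)[\xi]\ge T^{7/8}|\xi(y)|^2,\qquad\xi\in\cV.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Omega$ be the Riemann sphere with the closed discs of radius $T^{-1/2}$ about
$1,\dots,n$ removed. Let $\tau$ be a universal covering map from the unit disc onto $\Omega$
with $\tau(0)=y$. It has radial limits in $\partial\Omega$ almost everywhere
\cite[Chapter 2]{Fi}. Let $E_i'$ be the set where the limit lies on the circle about $i$.

The function $\log|(z-i)/(z-l)|$ is bounded and harmonic on $\Omega$. The mean value property
of its composition with $\tau$ gives $(m(E_i')-m(E_l'))\log T=O(1)$. Hence $m(E_i')\to1/n$ as
$T\to\infty$. Choose a partition $E_1,\dots,E_n$ with $m(E_i)=1/n$ that agrees with
$E_1',\dots,E_n'$ outside a set $D$ of measure $o(1)$. Let $S$ be its Szeg\H o mean.

Take $f\in H^2(\cV)$ with $f(0)=\xi$, and write $f_\zeta$ for the polynomial $f(\zeta)$. The
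functions $z^j/(z-1)^N$, $0\le j\le N$, are bounded and holomorphic on $\Omega$. So
\begin{align*}
g(\zeta):={f_\zeta(\tau(\zeta))\over(\tau(\zeta)-1)^N}
\end{align*}
is in $H^2$, and $g(0)=\xi(y)/(y-1)^N$. For $\zeta\in E_i'$,
\begin{align*}
|f_\zeta(\tau(\zeta))|\le|f_\zeta(i)|+CT^{-1/2}\|f_\zeta\|\le CT^{-1/2}A_i[f_\zeta]^{1/2}.
\end{align*}
Consequently, almost everywhere on the circle,
\begin{align*}
|g|^2\le C\,W_A[f]\times\begin{cases}
T^{N-1}&\text{on $E_1\setminus D$},\\
T^{-1}&\text{on $E_i\setminus D$, $i\ne1$},\\
T^N&\text{on $D$}.\end{cases}
\end{align*}
Subharmonicity of $\log|g|$ and Jensen's inequality now give
\begin{align*}
|\xi(y)|^2\le C\exp\int\log|g|^2\,dm\le T^{-1+N/n+o(1)}\int W_A[f]\,dm,
\end{align*}
where $o(1)$ does not depend on $f$. Since $N/n\le1/10<1/8$, taking the infimum over $f$ proves
the lemma.
\end{proof}

\begin{thm}\label{T-ALM}
Let $k\ge2$, $n\ge7680k^2$ and $\gamma>0$. There are an $n$-variable ALM mean $M$ and an
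$n$-tuple $A$ of positive definite matrices of size $768k^2+1$ such that
\begin{align*}
\dT(M(A),F(A))>\gamma\qquad\mbox{for every $n$-variable $F\in\fG^{(k)}$}.
\end{align*}
In particular, no finite family of ALM means generates all ALM means by superposition and
pointwise limits.
\end{thm}

\begin{proof}
Let $S_0,\dots,S_N$ be the Szeg\H o means given by Lemma \ref{L-lower} for $y=-1,\dots,-N-1$.
A polynomial in $\cV$ is determined by its values at these points. Therefore
\begin{align*}
\sum_{j=0}^NS_j(A)\ge cT^{7/8}I\ge cT^{1/8}B.
\end{align*}
With $\triangledown$ and $!$ denoting the arithmetic and harmonic means, define
\begin{align*}
U_0:=S_0,\qquad U_j:=U_{j-1}\triangledown S_j,\qquad D_j:=U_{j-1}\,!\,S_j\qquad(1\le j\le N),
\end{align*}
and put $M_0:=G(U_N,D_1,\dots,D_N)$.

Every $S_j$ satisfies (V), and the operations applied to them are homogeneous. So $M_0$
satisfies (V). The identity $\det(X\triangledown Y)\det(X\,!\,Y)=\det X\det Y$ gives
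\begin{align*}
\det U_N\prod_{j=1}^N\det D_j=\prod_{j=0}^N\det S_j,
\end{align*}
so $M_0$ satisfies (VI). The adjoint $M_0^*$ satisfies (V) and (VI) as well. Let $M$ be the
Karcher mean of the $2\cdot n!$ means obtained from $M_0$ and $M_0^*$ by permuting the
variables. Since $G$ is an ALM mean, so is $M$.

Now $U_N(A)\ge2^{-N}\sum_jS_j(A)\ge cT^{1/8}B$, and all the other means involved are at least
$B$ at $A$. Using the monotonicity and joint homogeneity of $G$ twice, we obtain
\begin{align*}
M(A)\ge(cT^{1/8})^{1/(2(N+1)n!)}B.
\end{align*}
Choose $T$ so large that the factor on the right exceeds $3e^\gamma$ and Lemma \ref{L-upper}
applies. If some $F\in\fG^{(k)}$ satisfied $\dT(M(A),F(A))\le\gamma$, then
$F(A)\ge e^{-\gamma}M(A)>3B$. This contradicts Lemma \ref{L-upper}.
\end{proof}

\section{Final remark}

Theorem \ref{T-main} is sharp in the number of variables. Theorem \ref{T-ALM} shows that the
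corresponding hierarchy of geometric means is infinite, but not that it is strict at every
step, and we have made no attempt to optimize the bound on $n$. Its proof uses only the
determinant identity of the gates, so the theorem remains true if the gates are arbitrary
operator means of at most $k$ variables satisfying (VI). The argument does not cover gates
without this identity. For such gates we have only Proposition \ref{P-three}, which is the case
$k=2$ of the following question.

\begin{problem}\rm
Is there, for every $k\ge3$, an ALM mean that does not belong to $\fM^{(k)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AMY}
J. Agler, J. E. McCarthy and N. J. Young, Operator monotone functions and L\"owner functions of
several variables, {\it Ann. of Math.} {\bf 176} (2012), 1783--1826.

\bibitem{AT}
W. N. Anderson and G. E. Trapp, Shorted operators II,
{\it SIAM J. Appl. Math.} {\bf 28} (1975), 60--71.

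\bibitem{ALM}
T. Ando, C.-K. Li and R. Mathias, Geometric means,
{\it Linear Algebra Appl.} {\bf 385} (2004), 305--334.

\bibitem{BH}
R. Bhatia and J. Holbrook, Riemannian geometry and matrix geometric means,
{\it Linear Algebra Appl.} {\bf 413} (2006), 594--618.

\bibitem{BMP}
D. A. Bini, B. Meini and F. Poloni, An effective matrix geometric mean satisfying the
Ando--Li--Mathias properties, {\it Math. Comp.} {\bf 79} (2010), 437--452.

\bibitem{CCRSW}
R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, A theory of complex
interpolation for families of Banach spaces, {\it Adv. Math.} {\bf 43} (1982), 203--229.

\bibitem{Du}
R. J. Duffin, Topology of series-parallel networks,
{\it J. Math. Anal. Appl.} {\bf 10} (1965), 303--318.

\bibitem{Fi}
S. D. Fisher, {\it Function Theory on Planar Domains}, Wiley, New York, 1983.

\bibitem{HeL}
H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables,
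{\it Acta Math.} {\bf 99} (1958), 165--202.

\bibitem{Hi}
F. Hiai, Operator means deformed by a fixed point method, arXiv:1711.10170, 2017.

\bibitem{HL}
F. Hiai and Y. Lim, Operator means of probability measures,
{\it Adv. Math.} {\bf 365} (2020), 107038.

\bibitem{HSW}
F. Hiai, Y. Seo and S. Wada, Ando--Hiai type inequalities for multivariate operator means,
arXiv:1804.01881, 2018.

\bibitem{Ho}
J. Holbrook, No dice: a deterministic approach to the Cartan centroid,
{\it J. Ramanujan Math. Soc.} {\bf 27} (2012), 509--521.

\bibitem{HW}
D. Hoshina and S. Wada, The ALM-framework in the theory of multivariate operator means,
arXiv:2506.13098, 2025.

\bibitem{KA}
F. Kubo and T. Ando, Means of positive linear operators,
{\it Math. Ann.} {\bf 246} (1980), 205--224.

\bibitem{LL}
J. Lawson and Y. Lim, Monotonic properties of the least squares mean,
{\it Math. Ann.} {\bf 351} (2011), 267--279.

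\bibitem{LP}
Y. Lim and M. P\'alfia, Matrix power means and the Karcher mean,
{\it J. Funct. Anal.} {\bf 262} (2012), 1498--1514.

\bibitem{Mi}
G. W. Milton, {\it The Theory of Composites}, Cambridge University Press, Cambridge, 2002.

\bibitem{Mo}
M. Moakher, A differential geometric approach to the geometric mean of symmetric
positive-definite matrices, {\it SIAM J. Matrix Anal. Appl.} {\bf 26} (2005), 735--747.

\bibitem{Pal}
M. P\'alfia, L\"owner's theorem in several variables, arXiv:1405.5076.

\bibitem{Pas}
J. E. Pascoe, Note on L\"owner's theorem on matrix monotone functions in several commuting
variables of Agler, McCarthy and Young, {\it Monatsh. Math.} {\bf 189} (2019), 377--381.

\bibitem{Po}
F. Poloni, Constructing matrix geometric means,
{\it Electron. J. Linear Algebra} {\bf 20} (2010), 419--435.

\bibitem{Sv}
V. \v Sver\'ak, Rank-one convexity does not imply quasiconvexity,
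{\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 120} (1992), 185--189.

\bibitem{WM}
N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes I,
{\it Acta Math.} {\bf 98} (1957), 111--150.

\end{thebibliography}
\end{document}
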